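# AMPLE FIELDS AND ALTERNATING GALOIS GROUPS: JOHNSON'S CONJECTURE FOR VALUED FIELDS

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Ample fields and henselizations. 3. Lacunary polynomials. 4. Divisors with prescribed local action. 5. Doubly transitive groups. 6. The main theorem and its consequences. 7. Questions. 8. Bibliography.

## 1. INTRODUCTION

### 1.1 Abstract

Johnson has conjectured that a field is ample (or "large") whenever some prime divides the degree of none of its finite Galois extensions. We prove this for every field with a non-trivial valuation whose henselization is neither separably closed nor real closed.

More precisely, a non-ample field with such a valuation has a Galois extension with group $A_n$ or $S_n$ for infinitely many $n$. For these fields, the theorem of Colliot-Thélène and Jarden on pro-$p$ absolute Galois groups thus extends to all absolute Galois groups that omit some finite group as a subquotient.

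**The conjecture is not settled in full.** It remains open for fields all of whose non-trivial henselizations are separably closed or real closed.

### 1.2 Introduction

A field $K$ is *ample* if every smooth $K$-curve with a rational point has infinitely many. The notion is due to Pop [Po 96], who proved that every finite split embedding problem over $K(t)$ is then solvable. Henselian fields and pseudo-algebraically closed (PAC) fields are ample, while global fields are not. See [BF 13] for a survey.

We are concerned with conditions on the absolute Galois group $G_K$ that force ampleness. The basic result is that $K$ is ample if $G_K$ is a pro-$p$ group ([CT 00], [Ja 03]). Indeed, a divisor of degree prime to $p$ contains a closed point of degree prime to $p$, and such a point is rational. This argument fails as soon as two primes are involved: a divisor can be made of points of degrees $2$ and $3$.

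Two conjectures go well beyond the pro-$p$ case. Junker and Koenigsmann [JK 10] conjecture that an infinite field is ample if $G_K$ is finitely generated. The second conjecture is recent.

**Conjecture 1.1** (Johnson [Jo 26]). *Let $\ell$ be a prime. If no finite Galois extension of $K$ has degree divisible by $\ell$, then $K$ is ample.*

Johnson gives some evidence for it, which he describes as weak, and which is not used here. Our result is the following.

**Theorem 1.2.** *Let $K$ be a field with a non-trivial valuation whose henselization is neither separably closed nor real closed. If $K$ is not ample, then for infinitely many $n$ one of $A_n$, $S_n$ is a Galois group over $K$.*

There is no restriction on the characteristic of $K$, on its degree of imperfection, or on the rank of the valuation. For these fields the theorem gives Conjecture 1.1, and the prosolvable case of the Junker–Koenigsmann conjecture.

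The proof constructs a divisor of degree $m+1$ which splits over the henselization into one rational point and one point of degree $m$. If the first point is not defined over $K$, the Galois group of the divisor is doubly transitive. The classification of such groups then applies.

Three ideas are borrowed. Moving a divisor in a linear system to produce rational points is the method of [CT 00]. Prescribing its local behaviour is in the spirit of Moret-Bailly [MB 89]. Obtaining double transitivity from a local factorization of type $(1,m)$ is a classical device, used for instance by van der Waerden. The main difficulty is to realize this local type in a linear system defined over $K$, knowing nothing about the rational points of the Jacobian. Lacunary polynomials serve this purpose.

The text is organized as follows. In §2 we collect the results we use and reduce to two kinds of valuations. The lacunary polynomials are constructed in §3 and turned into divisors in §4. The group theory is in §5. In §6 we prove Theorem 1.2 and give consequences and an example. What remains open is listed in §7.

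## 2. AMPLE FIELDS AND HENSELIZATIONS

### 2.1 Notation and known results

For a valuation $v$ on $K$, we write $vK$ for its value group, $Kv$ for its residue field, and $K_v^h\subset K^{sep}$ for a henselization. We put $G_v:=G_{K_v^h}\subset G_K$. A valuation counts as a coarsening of itself.

The following facts will be used.

**(F1)** (Artin–Schreier.) $G_k$ is finite if and only if $k$ is separably closed or real closed. It is torsion-free if $k$ has positive characteristic or contains $\sqrt{-1}$.

**(F2)** ([Po 96].) Let $k$ be ample, and let $y$ be a smooth rational point of a $k$-variety. Then the rational points are Zariski dense in the irreducible component through $y$.

**(F3)** ([CT 00], [Ja 03].) If $G_k$ is a pro-$p$ group, then $k$ is ample.

**(F4)** (Implicit function theorem, [GGM 14, §3.1].) Over a field with a non-trivial henselian valuation, an étale morphism of varieties induces a local homeomorphism on rational points.

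**(F5)** ([EP 05].) Let $w$ be a coarsening of $v$. We may take $K_w^h\subset K_v^h$, with equality if the valuation induced by $v$ on $Kw$ is henselian. If $w$ has rank one, then $K$ is dense in $K_w^h$.

**Definition 2.1.** A valuation $v$ on $K$ is **admissible** if it is non-trivial and $G_v$ is infinite.

By (F1), the hypothesis of Theorem 1.2 says that $K$ has an admissible valuation. By (F5), a non-trivial coarsening of an admissible valuation is admissible.

**Example 2.2.** A non-trivial valuation $v$ is admissible in each of the following cases.

1. $vK$ is not divisible by some prime different from the characteristic of $K$.
2. $G_{Kv}$ is infinite.
3. $K$ is algebraic over $\mathbb Q$, and its completion at $v$ is not algebraically closed.

We also need a standard form of Krasner's lemma.

**Lemma 2.3.** *Let $k$ carry a non-trivial henselian valuation, and let $\Psi\in k[z]$ be monic and separable. If $\Phi$ is monic of the same degree and close enough to $\Psi$, then $k[z]/(\Phi)\cong k[z]/(\Psi)$.*

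**Proof:** Let $A=k[z]/(\Psi)$, viewed as an affine space. The map sending an element of $A$ to its characteristic polynomial is étale at $z$, since its Jacobian is a Vandermonde determinant. By (F4), $\Phi$ is the characteristic polynomial of an element close to $z$. Such an element generates $A$. $\square$

### 2.2 Reduction to two kinds of valuations

In higher rank, $K$ need not be dense in its henselization. The next lemma deals with this.

**Lemma 2.4.** *If $K$ has an admissible valuation, then it has an admissible valuation $w$ such that either*

*(a) $K$ is dense in $K_w^h$, or*

*(b) $G_{Kw}$ is infinite.*

**Proof:** Let $v$ be admissible. If $v$ has a coarsening of rank one, that coarsening satisfies (a). We may therefore assume that $vK$ is the union of its proper convex subgroups. We may also assume that no non-trivial coarsening $w$ of $v$ satisfies (b). Each residue field $Kw$ is then separably closed or real closed.

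If one of these fields is real closed, replace $v$ by the corresponding coarsening. All the remaining $Kw$ are then formally real, hence real closed. The valuation induced by $v$ on $Kw$ has a formally real residue field, so it is convex, and therefore henselian. If instead all the $Kw$ are separably closed, the induced valuations are again henselian. In both cases, $K_w^h=K_v^h$ for every non-trivial coarsening $w$ of $v$.

Now let $0\ne x\in K_v^h$ and $\delta\in vK$. Choose a proper convex subgroup containing $\delta$ and $v(x)$, and let $w$ be the associated coarsening. Then $x$ is a $w$-unit. Since $K_w^h$ has residue field $Kw$, there is $y\in K$ with $w(x-y)>0$. Hence $v(x-y)>\delta$, and $v$ satisfies (a). $\square$

## 3. LACUNARY POLYNOMIALS

### 3.1 Existence over a field with infinite Galois group

**Definition 3.1.** A monic polynomial $f=z^m+c_1z^{m-1}+\dots+c_m$ is **$N$-lacunary** if $c_j=0$ for $1\le j<N$.

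Let $q$ be a prime and let $m_0,a\ge1$ be integers. We say that $f$ is **of type $(q,m_0,a)$ over $k$** if:

1. $f$ is separable and irreducible over $k$, of degree $m_0q^a$;
2. its Galois group over $k$ contains an element whose order is a power of $q$, and at least $\frac12q^{a/2}$.

**Proposition 3.2.** *Let $k$ be a field with $G_k$ infinite. There exist a prime $q$ and an integer $m_0$ with the following property. For every $N\ge1$ and every sufficiently large $a$, there is an $N$-lacunary polynomial in $k[z]$ of type $(q,m_0,a)$ over $k$.*

**Proof:** We distinguish two cases.

**Case 1: $k$ has characteristic $0$, or it has characteristic $p$ and $G_k$ is not pro-$p$.**

By (F1), there is a prime $q\neq\operatorname{char}k$ such that $q^\infty$ divides the order of $G_k$. Put $k_1=k(\mu_q)$ if $q$ is odd, and $k_1=k(\mu_4)$ if $q=2$. Choose a finite Galois extension of $k_1$ of degree divisible by $q$, and let $L$ be the fixed field of an element of order $q$. By Kummer theory, some $\theta\in L^\times$ is not a $q$-th power in $L$.

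Since $\sqrt{-1}\in L$ when $q=2$, the polynomial $z^{q^a}-\theta$ is irreducible over $L$ for all $a$ ([La 02, VI, Theorem 9.1]). It is therefore irreducible over $k(\theta)$.

Let $f_0$ be the minimal polynomial of $\theta$ over $k$, and let $m_0$ be its degree. Then
$$f(z):=f_0(z^{q^a})$$
is separable and irreducible over $k$, of degree $m_0q^a$. It is $N$-lacunary as soon as $q^a\ge N$.

The Galois group of $z^{q^a}-\theta$ over $k(\theta)$ is a subquotient of that of $f$. It is a transitive subgroup of the affine group $(\mathbb Z/q^a)\rtimes(\mathbb Z/q^a)^\times$, so its Sylow $q$-subgroup $S$ has order at least $q^a$.

The translations in $S$ form a cyclic normal subgroup. The quotient is a $q$-subgroup of $(\mathbb Z/q^a)^\times$, and so has a cyclic subgroup of index at most $2$. One of these two cyclic groups has order at least $(q^a/2)^{1/2}$. Lifting a generator and taking a suitable power gives the required element.

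**Case 2: $k$ has characteristic $p$ and $G_k$ is pro-$p$.**

Take $q=p$ and $m_0=1$. The group $G_k$ is a non-trivial free pro-$p$ group ([Se 97, II, §2.2]). Hence $k$ has a $\mathbb Z_p$-extension, with layers $L_a$ of degree $p^a$. Fix $b$ with $p^b\ge\max(N,3)$, let $a\ge2b$, and put $m=p^a$.

View $L_a$ as the set of $k$-points of an affine space of dimension $m$. Over $k^{sep}$, the $m$ embeddings of $L_a$ give coordinates $x_1,\dots,x_m$ on this space. Let $e_j$ be their elementary symmetric functions. These are defined over $k$, and so is the scheme
$$Y:=\{e_1=\dots=e_{N-1}=0\}.$$
Its $k$-points are the elements of $L_a$ whose characteristic polynomial is $N$-lacunary.

Let $\theta_0$ generate $L_b$ over $k$. Its characteristic polynomial on $L_a$ is the $p^{a-b}$-th power of its minimal polynomial, so $\theta_0\in Y(k)$.

For $1\le j<N$ we have, at every point of $Y$,
$$\frac{\partial e_j}{\partial x_i}=\sum_{s=0}^{j-1}(-x_i)^s\,e_{j-1-s}=(-x_i)^{j-1}.$$
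At $\theta_0$ the coordinates take $p^b\geq N$ distinct values, each at least three times. The Jacobian matrix therefore has rank $N-1$, and it still has that rank after any two columns are deleted.

Thus $Y$ is smooth at $\theta_0$, and its tangent space surjects onto each pair of coordinates $(x_i,x_{i'})$, $i\ne i'$. Consequently no difference $x_i-x_{i'}$ vanishes identically on the component of $Y$ through $\theta_0$.

By (F3) and (F2), this component has a $k$-point $\theta$ with distinct coordinates. Then $\theta$ generates $L_a$. Its minimal polynomial is $N$-lacunary, with cyclic Galois group of order $p^a$. $\square$

### 3.2 Descent to the valued field

**Corollary 3.3.** *Suppose that $K$ has an admissible valuation. There exist a non-trivial valuation $w$ on $K$, a prime $q$ and an integer $m_0$ with the following property. For every $N\ge1$ and every sufficiently large $a$, there is an $N$-lacunary polynomial in $K[z]$ of type $(q,m_0,a)$ over $K_w^h$.*

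**Proof:** Take $w$ as in Lemma 2.4.

In case (a), apply Proposition 3.2 to $K_w^h$. Approximate the coefficients by elements of $K$, keeping the zero coefficients equal to zero. By Lemma 2.3, a close enough approximation defines the same extension of $K_w^h$.

In case (b), apply Proposition 3.2 to $Kw$. Lift the polynomial to a monic polynomial over the valuation ring, again keeping the zero coefficients. Its reduction is separable, so by Hensel's lemma its Galois group over $K_w^h$ is that of its reduction, as a permutation group. $\square$

## 4. DIVISORS WITH PRESCRIBED LOCAL ACTION

This is the only section in which the failure of ampleness is used.

**Proposition 4.1.** *Let $K$ be a non-ample field. There is an integer $N\ge1$ with the following property.*

*Let $w$ be a non-trivial valuation on $K$. Let $f\in K[z]$ be $N$-lacunary, of degree $m\ge\max(N,2)$, and separable and irreducible over $K_w^h$. Then $K$ has a Galois extension whose group $X$ is doubly transitive of degree $m+1$. Moreover, $X$ contains a copy of the Galois group of $f$ over $K_w^h$.*

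**Proof:** Choose a smooth connected curve $C$ over $K$ with $C(K)$ finite and non-empty, and let $P\in C(K)$. Let $g$ be the genus of the function field $K(C)$, and put $N=\max(2g,1)$. Let $t$ be a local parameter at $P$.

By Riemann–Roch, for each $j\ge N$ there is $u_j\in K(C)$ whose polar divisor on the regular projective model is $jP$. We scale $u_j$ so that $r_j:=t^ju_j$ takes the value $1$ at $P$.

Now let $w$ and $f$ be as in the statement. Write $k=K_w^h$, $L=k[z]/(f)$ and $n=m+1$.

**Step 1: the limiting polynomial.** The polynomial $zf(z)$ is separable. By Lemma 2.3, there is a small $\varepsilon\in K^\times$ such that
$$\Phi(z):=zf(z)+\varepsilon=z^n+\sum_{j=N}^{n}c_jz^{n-j}$$
satisfies $k[z]/(\Phi)\cong k\times L$. Here $c_j\in K$ and $c_n=\varepsilon$. The sum starts at $j=N$ because $f$ is $N$-lacunary.

Thus $\Phi$ has a root $z_0\in k$ and a root $z_1$ generating $L$ over $k$. All its roots are simple and non-zero.

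**Step 2: a family of functions.** For $\pi\in K^\times$, put
$$h_\pi:=1+\sum_{j=N}^{n}c_j\pi^ju_j\in K(C).$$
Its polar divisor is $nP$, so it has at most $n$ geometric zeros.

Choose an open neighbourhood $U\subset C$ of $P$ on which $r_N,\dots,r_n$ are regular, and on which $t:U\to\mathbb A^1$ is étale and vanishes only at $P$. Consider
$$W:=\Big\{(Q,\pi,z)\in U\times\mathbb A^1\times\mathbb G_m\ :\ t(Q)=\pi z,\quad z^n+\sum_{j=N}^nc_jz^{n-j}r_j(Q)=0\Big\}.$$
At a point of $W$ with $\pi\neq0$ we have $\pi^ju_j(Q)=z^{-j}r_j(Q)$. Hence $Q$ is a zero of $h_\pi$.

The first equation defines a surface which is étale over $\mathbb A^1\times\mathbb G_m$. Its fibre over $\pi=0$ is $\{P\}\times\mathbb G_m$, and there the second equation becomes $\Phi(z)=0$. Since $\Phi$ is separable, the projection $\pi:W\to\mathbb A^1$ is étale along its fibre over $0$.

**Step 3: the zeros of $h_\pi$.** Apply (F4) over $k$ at $(P,0,z_0)$, and over $L$ at $(P,0,z_1)$. For every sufficiently small $\pi\in K^\times$, we obtain zeros
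$$Q_0\in U(k),\qquad Q_1\in U(L)$$
of $h_\pi$, with $t(Q_i)=\pi z_i'$ and $z_i'$ close to $z_i$. Taking $\pi$ small enough ensures two further properties.

1. The element $z_1'$ generates $L$ over $k$, since this is an open condition.
2. The point $Q_0$ is not in $U(K)$. Indeed $t(Q_0)$ is non-zero and tends to $0$ with $\pi$, while $t(U(K))$ is finite.

By the first property, $Q_1$ has $m$ distinct conjugates over $k$, and $G_w$ permutes them as it permutes the roots of $f$. Together with $Q_0$, they give $n$ distinct zeros of $h_\pi$ in $U(K^{sep})$. By Step 2 there are no others. The set $Z$ of these $n$ points is therefore stable under $G_K$.

**Step 4: the Galois group.** Let $X$ be the image of $G_K$ in the symmetric group of $Z$. The subgroup $G_w$ fixes $Q_0$ and is transitive on $Z\setminus\{Q_0\}$. By the second property, $X$ does not fix $Q_0$. So $X$ is transitive, and the stabilizer of $Q_0$ is transitive on the other points.

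Hence $X$ is doubly transitive. The image of $G_w$ in $X$ is the Galois group of $f$ over $k$. $\square$

**Remark 4.2.** The functions $u_j$ need not exist for $j<2g$. This is why $f$ is required to be lacunary. The argument uses only the divisor class $nP$, and so it applies even if the Jacobian has no non-zero rational point.

## 5. DOUBLY TRANSITIVE GROUPS

### 5.1 The classification

We use the following consequence of the classification of finite simple groups ([Ca 81], [DM 96, §7.7]). In it, $r$ denotes a prime power.

**Theorem 5.1.** *Let $X$ be a doubly transitive group of degree $n>276$ which does not contain $A_n$. Then one of the following holds.*

1. *$n$ is a prime power.*
2. *$n=(r^d-1)/(r-1)$ with $d\ge3$.*
3. *$n=2^{d-1}(2^d\pm1)$ with $d\ge3$.*
4. *$T\le X\le\operatorname{Aut}(T)$, where $(T,n)$ is one of*
$$(PSL_2(r),\,r+1),\quad (Sz(r),\,r^2+1),\quad (PSU_3(r),\,r^3+1),\quad ({}^2G_2(r),\,r^3+1).$$

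In case 4, write $r=p^e$ with $p$ prime. The Sylow $p$-subgroups of $T$ have exponent at most $p^2$, and $|\operatorname{Out}(T)|\le6e$.

We also use Zsigmondy's theorem: for integers $r\ge2$ and $d>6$, there is a prime $s$ modulo which $r$ has order exactly $d$. In particular $s>d$.

### 5.2 Degrees of the form $m_0q^a+1$

**Proposition 5.2.** *Fix a prime $q$ and an integer $m_0\ge1$, and put $n_a=m_0q^a+1$. There is an infinite arithmetic progression of integers $a$ with the following property. If a doubly transitive group of degree $n_a$ contains an element whose order is a power of $q$, and at least $\frac12q^{a/2}$, then it contains $A_{n_a}$.*

**Proof:** We exclude the four cases of Theorem 5.1 in turn. Put $m=m_0q^a$. Every prime divisor of $m$ is at most $B:=\max(m_0,q)$.

**Case 1.** Let $s$ be a prime dividing $n_1$, and let $s^c$ be its exact power in $n_1$. Note that $s\ne q$. We restrict to integers $a>1$ with
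$$a\equiv1\pmod{s^c(s-1)}.$$
Then $n_a\equiv n_1\pmod{s^{c+1}}$, so $s^c$ is also the exact power of $s$ in $n_a$. Since $n_a>s^c$, the integer $n_a$ is not a prime power.

**Case 2.** Here $m=rM$, where $M=(r^{d-1}-1)/(r-1)$ is prime to $r$ and larger than $r$.

If $q$ divides $r$, then $M$ divides $m_0$, and so $m\le m_0^2$. Otherwise $r$ divides $m_0$. In that case, if $d-1>6$, Zsigmondy's theorem gives a prime divisor of $M$ larger than $d-1$, whence $d\le B$. Either way $m$ is bounded independently of $a$.

**Case 3.** Here $m=(2^d-1)(2^{d-1}+1)$ or $m=(2^d+1)(2^{d-1}-1)$. Zsigmondy's theorem again bounds $d$, and hence $m$.

**Case 4.** Here $m$ is a power of $r$, so $r=q^e$ with $e\le a+\log_qm_0$. An element of $\operatorname{Aut}(T)$ whose order is a power of $q$ has order at most
$$6eq^2\le6q^2(a+\log_qm_0).$$
This is less than $\frac12q^{a/2}$ for large $a$.

All sufficiently large $a$ in the progression chosen in Case 1 therefore have the required property. $\square$

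## 6. THE MAIN THEOREM AND ITS CONSEQUENCES

### 6.1 Alternating Galois groups

The following is a more precise form of Theorem 1.2.

**Theorem 6.1.** *Let $K$ be a non-ample field with an admissible valuation. There exist a prime $q$, an integer $m_0$, and an infinite arithmetic progression of integers $a$ such that, with $n=m_0q^a+1$, one of $A_n$, $S_n$ is a Galois group over $K$.*

**Proof:** Take $w,q,m_0$ from Corollary 3.3, and $N$ from Proposition 4.1. Let $a$ be a sufficiently large member of the progression given by Proposition 5.2.

Corollary 3.3 provides an $N$-lacunary $f\in K[z]$ of type $(q,m_0,a)$ over $K_w^h$. By Proposition 4.1, some doubly transitive group $X$ of degree $n$ is a Galois group over $K$, and $X$ contains a copy of the Galois group of $f$ over $K_w^h$.

In particular, $X$ contains an element whose order is a power of $q$, and at least $\frac12q^{a/2}$. By Proposition 5.2, $X\supset A_n$. $\square$

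### 6.2 Criteria for ampleness

**Corollary 6.2.** *Let $K$ have an admissible valuation. Suppose that some finite group is not a subquotient of the Galois group of any finite Galois extension of $K$. Then $K$ is ample. This applies in particular if:*

1. *some prime $\ell$ divides the degree of no finite Galois extension of $K$; or*
2. *$G_K$ is prosolvable.*

**Proof:** Every finite group embeds in $A_n$ for all large $n$, so Theorem 6.1 applies. In the two special cases, the omitted groups are $\mathbb Z/\ell$ and $A_5$ respectively. $\square$

**Remark 6.3.** The prosolvable case does not need the classification of finite simple groups. A solvable doubly transitive group has prime power degree, so Case 1 of the proof of Proposition 5.2 is enough.

**Corollary 6.4.** *Let $K$ be a counterexample to Conjecture 1.1 for the prime $\ell$. Then the henselization of $K$ at every non-trivial valuation is separably closed or real closed. If $\ell=2$, or if $K$ has positive characteristic, all these henselizations are separably closed.*

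**Proof:** The first assertion restates Corollary 6.2(1). For the second, a real closed henselization forces characteristic $0$ and gives an involution in $G_K$. $\square$

One motivation given in [Jo 26] is the model theory of NIP fields. For these we obtain the following.

**Corollary 6.5.** *Let $K$ be an NIP field of characteristic $p>0$. If $K$ has a non-trivial valuation, not necessarily definable, whose henselization is not separably closed, then $K$ is ample.*

**Proof:** The field $K$ is infinite. By [KSW 11], an infinite NIP field of characteristic $p$ has no finite separable extension of degree divisible by $p$. Apply Corollary 6.2(1) with $\ell=p$. $\square$

### 6.3 An example

Corollary 6.2 applies to fields that are neither henselian nor PAC, and whose Galois group is far from being pro-$p$.

**Example 6.6.** Let $\mathbb Q^{sol}$ be the maximal prosolvable extension of $\mathbb Q$. Let $D\cong\mathbb Z_2$ be a closed subgroup of a decomposition group of $G_{\mathbb Q}$ at a finite prime. By Zorn's lemma and compactness, there is a closed subgroup $\Gamma\subset G_{\mathbb Q}$ which is minimal among those that contain $D$ and surject onto $\operatorname{Gal}(\mathbb Q^{sol}/\mathbb Q)$.

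We claim that $\Gamma$ is prosolvable. If not, some finite quotient $\bar\Gamma$ has a non-abelian minimal normal subgroup $M$. Let $T$ be a Sylow $2$-subgroup of $\bar\Gamma$ containing the image of $D$, and let $H$ be the normalizer of $T\cap M$.

By the Feit–Thompson theorem $T\cap M\neq1$, so $H\ne\bar\Gamma$. Also $H\supset T$, and $HM=\bar\Gamma$ by the Frattini argument. Since $M$ is perfect, it lies in the image of $\Gamma\cap G_{\mathbb Q^{sol}}$. The inverse image of $H$ therefore contradicts the minimality of $\Gamma$.

Let $K$ be the fixed field of $\Gamma$. It has an admissible valuation because $D\subset\Gamma$. Hence **$K$ is ample**, by Corollary 6.2(2).

On the other hand, $K\cap\mathbb Q^{sol}=\mathbb Q$, so $G_K$ surjects onto $\operatorname{Gal}(\mathbb Q^{sol}/\mathbb Q)$. The field $K$ is not henselian, since every $p$-adic henselization of $\mathbb Q$ contains a quadratic field. It is not PAC either, since the non-trivial henselizations of a PAC field are separably closed (Frey–Prestel, see [FJ 08, §11.5]).

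## 7. QUESTIONS

**Question 7.1.** Does Conjecture 1.1 hold for fields all of whose non-trivial henselizations are separably closed?

Our method says nothing here. It needs a non-trivial subgroup of $G_K$ whose action on a divisor can be prescribed by approximation.

**Question 7.2.** Does Theorem 1.2 remain true if the admissible valuation is replaced by an ordering?

The local group then has order $2$, and cannot be transitive on $m$ points for large $m$.

**Question 7.3.** Is a field with an admissible valuation and a finitely generated absolute Galois group ample?

Corollary 6.2 gives this when the group omits some finite subquotient. Theorem 6.1 does not decide the general case, because $A_n$ and $S_n$ are generated by two elements.

## 8. BIBLIOGRAPHY

[BF 13] L. Bary-Soroker, A. Fehm. Open problems in the theory of ample fields. In: Geometric and differential Galois theories, Sémin. Congr. 27, Soc. Math. France (2013), 1–11.

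[Ca 81] P. J. Cameron. Finite permutation groups and finite simple groups. Bull. London Math. Soc. 13 (1981), 1–22.

[CT 00] J.-L. Colliot-Thélène. Rational connectedness and Galois covers of the projective line. Ann. of Math. 151 (2000), 359–373.

[DM 96] J. D. Dixon, B. Mortimer. Permutation Groups. GTM 163, Springer (1996).

[EP 05] A. J. Engler, A. Prestel. Valued Fields. Springer (2005).

[FJ 08] M. Fried, M. Jarden. Field Arithmetic. 3rd ed., Springer (2008).

[GGM 14] O. Gabber, P. Gille, L. Moret-Bailly. Fibrés principaux sur les corps valués henséliens. Algebraic Geometry 1 (2014), 573–612.

[Ja 03] M. Jarden. On ample fields. Arch. Math. 80 (2003), 475–477.

[JK 10] M. Junker, J. Koenigsmann. Schlanke Körper (Slim fields). J. Symbolic Logic 75 (2010), 481–500.

[Jo 26] W. Johnson. A conjecture on Galois groups and large fields. arXiv:2610.41843.

[KSW 11] I. Kaplan, T. Scanlon, F. O. Wagner. Artin–Schreier extensions in NIP and simple fields. Israel J. Math. 185 (2011), 141–153.

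[La 02] S. Lang. Algebra. Revised 3rd ed., GTM 211, Springer (2002).

[MB 89] L. Moret-Bailly. Groupes de Picard et problèmes de Skolem II. Ann. Sci. École Norm. Sup. 22 (1989), 181–194.

[Po 96] F. Pop. Embedding problems over large fields. Ann. of Math. 144 (1996), 1–34.

[Se 97] J.-P. Serre. Galois Cohomology. Springer (1997).
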